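\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak m}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pb}{Problem}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheo}[1]
 {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rmq}[theo]{Remark}

\title{On the linearization problem\\ for free associative algebras}
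\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be the free associative algebra of rank $n$ over a field $K$. The linearization problem asks whether every finite group of automorphisms of $A_n$, of order invertible in $K$, is conjugate to a group of linear substitutions. We show that the answer is negative over every field. In characteristic different from $2$, the dihedral group of order $8$ has infinitely many pairwise non-conjugate non-linearizable actions on $A_4$. If $-1$ is not a square in $K$, then $A_3$ has a non-linearizable automorphism of order $4$. The obstruction comes from the Jacobian matrix.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Finite groups acting by linear substitutions on the free associative algebra $A_n=K\langle x_1,\dots,x_n\rangle$ have a well-developed invariant theory. The invariants form a free algebra \cite{Kharchenko}, which is finitely generated only when the group consists of scalar matrices \cite{DF}. These results use the grading of $A_n$. However, $\Aut(A_n)$ is much larger than $\GL_n(K)$: in characteristic zero, it contains wild automorphisms already for $n=3$ \cite{Umirbaev}. One would like to know whether anything is lost by considering linear actions only.

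\begin{pb}[Linearization]\label{pb}
Let $G$ be a finite subgroup of $\Aut(A_n)$ whose order is invertible in $K$. Is $G$ conjugate to a subgroup of $\GL_n(K)$?
\end{pb}

The answer is positive for $n\leq 2$. Indeed, $\Aut(A_2)$ is isomorphic to the automorphism group of $K[x_1,x_2]$ \cite{Czerniakiewicz,ML}, which is an amalgam of the affine and triangular groups.

For commutative polynomial algebras, counterexamples are known. The first non-linearizable actions of reductive groups on complex affine spaces are due to Schwarz \cite{Schwarz}. Finite groups followed in \cite{MMP1}, and the symmetric group $S_3$ acts non-linearizably on $\mathbb C^4$ \cite{FMJ}. These actions come from equivariant vector bundles, and the relations of the group are satisfied because the coordinates of the base commute. Recently, Naurazbekova and Umirbaev \cite{NU} constructed non-linearizable actions of $S_3$ on free \emph{metabelian} Lie and associative algebras. They record that the problem is open for free associative algebras and for free Lie algebras.

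\medskip

In this paper, we answer Problem \ref{pb} in the negative.

\begin{reptheo}{dihedral}
If the characteristic of $K$ is not $2$, then for every $n\geq4$, the group $\Aut(A_n)$ contains a non-linearizable dihedral subgroup of order $8$.
\end{reptheo}

On $K\langle s,t,x,y\rangle$, such a subgroup is generated by the involution $(s,t,x,y)\mapsto(-s,t,x,-y)$ and by the involution sending $s$ to $s$, $t$ to $1-t$, and $x$, $y$ to:
\begin{equation}\label{explicit}
\begin{aligned}
x'&=-sx-s(1-s^2)\,x\,t+(1-s^2)^2y,\\
y'&=x-s^2x\,t(1-t)+sy+s(1-s^2)\,y\,(1-t).
\end{aligned}
\end{equation}

There are counterexamples in characteristic $2$ as well (Corollary \ref{char2}). Over $\mathbb C$, every finite non-abelian nilpotent group gives one (Corollary \ref{nilpotent}). Over fields such as $\mathbb Q$ or $\mathbb R$, we can use a cyclic group and reach the smallest possible rank:

\begin{reptheo}{cyclic}
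If $-1$ is not a square in $K$, then for every $n\geq3$, the algebra $A_n$ has a non-linearizable automorphism of order $4$.
\end{reptheo}

Finally, the dihedral actions on $A_4$ come in families with arbitrarily many parameters (Theorem \ref{moduli}). In particular, over $\mathbb C$, the group $\Aut(A_4)$ has uncountably many conjugacy classes of subgroups of order $8$. We do not settle the case of free Lie algebras. Over $\mathbb C$, the case of abelian groups and the case $n=3$ are also left open.

\bigskip

Our method is borrowed from Darn\'e's work on the stable Andreadakis problem \cite[Section 2]{Darne}. There, the Jacobian matrix is treated as a \emph{derivation} from the automorphism group of a free group to a non-abelian group of matrices. It is then evaluated in a commutative polynomial ring, over which invertible matrices have constant determinant. This constrains its leading term (an argument going back to \cite{BGLM}), and bounds the image of the Johnson morphism. We follow the same steps for a finite group of automorphisms of $A_n$. The main change is that we must look at terms of highest degree, since the terms of low degree carry no obstruction (Proposition \ref{approx}).

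In \textbf{section \ref{S1}}, we evaluate the two-sided Jacobian matrix of \cite{DL} in $K[a,b]$, where $a$ records multiplications on the left and $b$ multiplications on the right. These two operations commute even in a free algebra, a fact which also underlies the study of Anick's automorphism \cite{DY,Umirbaev}. It allows us to realize every equivariant vector bundle on a plane with diagonal action by an action on a free algebra. The passage from bundles to actions is modelled on the commutative one \cite{BH,Schwarz}.

\textbf{Section \ref{S2}} contains the determinant argument. To suitable matrices $U(a)$ and $V(b)$ we attach a bundle, and we show that it determines the commutator $U^{-1}V^{-1}UV$ up to a constant conjugation. These bundles are equivariant versions of the non-free projective modules of Ojanguren and Sridharan over polynomial rings with coefficients in a division ring \cite{OS}. See \cite{Stafford} for their analogues over skew polynomial rings.

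The counterexamples are deduced in \textbf{section \ref{S3}}. In \textbf{section \ref{S4}}, we compare the dihedral actions with one another and with their linear part.

\tableofcontents

\section{Jacobian matrices of finite group actions}\label{S1}

\subsection{Conventions}

In the whole paper, $K$ is a field and $G$ is a finite group whose order is invertible in $K$. Algebras are associative and unital, and free algebras have finite rank. We write $A*C$ for the free product of two algebras.

A \emph{basis} of a free algebra is a free generating family. An action of $G$ is \emph{linearizable} if some basis spans a $G$-stable vector subspace, that is, if it is conjugate to an action by linear substitutions. An action on $A_n$ is \emph{augmented} if it preserves the ideal $I=(x_1,\dots,x_n)$. Its \emph{linear part} is then the representation $I/I^2$.

Given two characters $\chi,\psi:G\to K^\times$, we let $G$ act on $S=K[a,b]$ by:
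\[g(a)=\chi(g)a,\qquad g(b)=\psi(g)b.\]
The ideal $(a,b)$ is denoted by $\m$.

\begin{defi}
An \emph{equivariant module} is a free $S$-module $P$ of finite rank, with a $K$-linear action of $G$ such that $g(fp)=g(f)g(p)$ for $f\in S$ and $p\in P$. Its \emph{fibre} is the representation $P_0=P/\m P$. It is \emph{constant} if it is isomorphic to $S\otimes E$ for some representation $E$ of $G$. In that case, $E\cong P_0$.
\end{defi}

Isomorphisms of equivariant modules are understood to commute with $G$. We will use Seshadri's theorem \cite{Seshadri}: \emph{every finitely generated projective $K[a,b]$-module is free}.

\subsection{Two-sided differential calculus}\label{calculus}

Let $G$ act on a free algebra $A$ with basis $(x_i)$, and let $\lambda,\mu:A\to S$ be two equivariant algebra morphisms.

\begin{defi}
A \emph{$(\lambda,\mu)$-derivation} from $A$ to an $S$-module is a $K$-linear map $\partial$ such that:
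\[\forall u,v\in A,\quad \partial(uv)=\mu(v)\,\partial u+\lambda(u)\,\partial v.\]
\end{defi}

Such a map is determined by its values on the $x_i$, and these can be chosen freely. Hence there is a universal one:
\[d:A\longrightarrow\Omega=\bigoplus_i S\,dx_i.\]
The universal property does not involve the basis. Thus $(dy_i)$ is a basis of $\Omega$ for \emph{every} basis $(y_i)$ of $A$.

Let $g\in G$. Since $\lambda$ and $\mu$ are equivariant, the map $u\mapsto d(gu)$ is a $(\lambda,\mu)$-derivation, provided we let $S$ act on $\Omega$ through $g$. The formula $g(f\,du)=g(f)\,d(gu)$ therefore makes $\Omega$ an equivariant module. The matrix $D(g)\in\GL_n(S)$ defined by $d(gx_j)=\sum_iD(g)_{ij}\,dx_i$ is the \emph{Jacobian matrix} of $g$, evaluated by $\lambda$ on the left and by $\mu$ on the right. It satisfies the chain rule
\[D(gh)=D(g)\cdot g(D(h)),\]
which says that $D$ is a derivation from $G$ to $\GL_n(S)$ in the sense of \cite{Darne}.

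\begin{prop}\label{obstruction}
If the action of $G$ on $A$ is linearizable, then $\Omega$ is constant.
\end{prop}

\begin{proof}
Let $(y_i)$ be a basis of $A$ spanning a $G$-stable subspace $E$. The map $S\otimes E\to\Omega$ sending $f\otimes y$ to $f\,dy$ is equivariant, and it sends a basis to a basis.
\end{proof}

\subsection{The action associated with an equivariant module}\label{construction}

Let $P$ be an equivariant module, with basis $e_1,\dots,e_r$. Consider the free algebra
\[A_P=K\langle z_1,z_2,x_1,\dots,x_r\rangle.\]
\emph{When $\chi=\psi$, we also allow the variant in which $z_1$ and $z_2$ are the same generator}, so that $A_P$ has rank $r+1$. Everything in this paragraph applies to both variants. Define a $K$-linear map:
\[j:P\longrightarrow A_P,\qquad j(a^kb^le_i)=z_1^k\,x_i\,z_2^l.\]
For $g\in G$, let $\rho_P(g)$ be the endomorphism of $A_P$ given by:
\[z_1\longmapsto\chi(g)z_1,\qquad z_2\longmapsto\psi(g)z_2,\qquad x_i\longmapsto j(ge_i).\]
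We denote by $Z$ the representation spanned by $z_1$ and $z_2$.

\begin{lem}\label{action}
The map $\rho_P$ is an augmented action, with linear part $Z\oplus P_0$. Up to conjugacy, it depends only on the isomorphism class of $P$. It is linearizable if $P$ is constant.
\end{lem}

\begin{proof}
For $p=a^kb^le_i$, we have:
\[\rho_P(g)(j(p))=\chi(g)^k\psi(g)^l\,z_1^k\,j(ge_i)\,z_2^l=j(gp).\]
By linearity, $\rho_P(g)(j(p))=j(gp)$ for all $p\in P$. Hence $\rho_P(g)\rho_P(h)$ and $\rho_P(gh)$ agree on the generators. As $\rho_P(1)$ is the identity, $\rho_P$ is an action. Its linear part is read off from the definition.

An isomorphism $h:P\to P'$ defines an algebra morphism $\varphi:A_P\to A_{P'}$, fixing $z_1$ and $z_2$ and sending $x_i$ to $j(he_i)$. It satisfies $\varphi j=jh$. So it is equivariant, and the morphism defined by $h^{-1}$ is its inverse. Finally, if $P=S\otimes E$ and $(e_i)$ is a basis of $E$, then $\rho_P$ is linear.
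\end{proof}

The Jacobian matrix provides a partial converse to the last assertion.

\begin{prop}\label{converse}
Suppose that $W=P_0$ is irreducible, of dimension at least $2$, and that $W\otimes\chi\cong W\cong W\otimes\psi$. Let $C$ be a free algebra (possibly $C=K$) with an augmented action whose linear part $E$ does not contain $W$. If the action on $A_P*C$ is linearizable, then $P$ is constant.
\end{prop}

\begin{proof}
Define $\lambda:A_P*C\to S$ by sending $z_1$ to $a$ and every other generator to $0$. Define $\mu$ by sending $z_2$ to $b$ and every other generator to $0$. Both are equivariant.

Since $\lambda(x_i)=\mu(x_i)=0$, we have $d(z_1^kx_iz_2^l)=a^kb^l\,dx_i$. Hence $d\circ j$ is an isomorphism of equivariant modules from $P$ onto $\bigoplus_iS\,dx_i$. Similarly, $d$ vanishes on the monomials of degree at least $2$ in the generators of $C$. Writing $E'=Z\oplus E$, we get:
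\begin{equation}\label{Omega}
\Omega\cong(S\otimes E')\oplus P.
\end{equation}
By Proposition \ref{obstruction}, there is an isomorphism:
\[h:(S\otimes E')\oplus(S\otimes W)\longrightarrow(S\otimes E')\oplus P.\]
Now $Z$ is a sum of characters, so $W$ does not occur in $E'$. Therefore:
\[\Hom_G(W,S\otimes E')=\bigoplus_{k,l\geq0}\Hom_G(W\otimes\chi^{-k}\psi^{-l},E')=0.\]
Thus $h$ sends $S\otimes W$ into $P$. Its matrix is block triangular, with square diagonal blocks. These must be invertible, whence $P\cong S\otimes W$.
\end{proof}

\section{Determinants and non-constant modules}\label{S2}

In this section, $W$ is a representation of $G$ of dimension $r$, irreducible over $K$. We do not assume it to be absolutely irreducible.

\subsection{Invariant matrices}

An element of $\End(W)$ is \emph{semi-invariant} if conjugation by each element of $G$ multiplies it by a scalar. Its kernel is then $G$-stable, so \emph{a non-zero semi-invariant is invertible}.

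A matrix $M\in K(a,b)\otimes\End(W)$ is \emph{invariant} if it commutes with the action of $G$ on $K(a,b)\otimes W$. A polynomial matrix $\sum a^kb^lM_{kl}$ is invariant if and only if:
\[\forall g,k,l,\quad gM_{kl}\,g^{-1}=\chi(g)^{-k}\psi(g)^{-l}M_{kl}.\]

\begin{lem}\label{leading}
Let $M$ be an invariant matrix with entries in $K(b)[a]$. If $\det M\in K(b)^\times$, then $M$ does not depend on $a$. The same holds with $a$ and $b$ exchanged.
\end{lem}

\begin{proof}
Multiply $M$ by the product of the $G$-translates of a common denominator in $K[b]$. We may thus assume that $M$ has entries in $S$. Let $a^kb^lM_{kl}$ be its highest term, for the lexicographic order in which the exponents of $a$ are compared first. The matrix $M_{kl}$ is a non-zero semi-invariant, so it is invertible. The highest term of $\det M$ is then $a^{rk}b^{rl}\det M_{kl}$, which forces $k=0$.
\end{proof}

\subsection{Admissible pairs}

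\begin{defi}
Let $U\in K[a]\otimes\End(W)$ and $V\in K[b]\otimes\End(W)$ be invariant matrices, with $U(0)=V(0)=1$. The pair $(U,V)$ is \emph{admissible} if the map
\begin{equation}\label{row}
(S\otimes W)^2\longrightarrow S\otimes W,\qquad(p,q)\longmapsto Up-Vq
\end{equation}
is surjective. Its kernel is then denoted by $P(U,V)$.
\end{defi}

By the Nullstellensatz, surjectivity amounts to the following condition over an algebraic closure $\bar K$: for all $a_0,b_0\in\bar K$, the only row vector $\xi$ with $\xi U(a_0)=\xi V(b_0)=0$ is $\xi=0$.

For an admissible pair, the map \eqref{row} is equivariant, and it splits as a map of $S$-modules. So $P(U,V)$ is $G$-stable and projective of rank $r$. By Seshadri's theorem, it is an equivariant module. Its fibre is the diagonal of $W^2$, which is isomorphic to $W$. Note that $P(1,1)\cong S\otimes W$.

We write a basis of $P(U,V)$ as the columns of a matrix $\binom XY$, where $X$ and $Y$ are square matrices satisfying $UX=VY$.

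\begin{lem}\label{det}
For every such basis, $\det X\in K^\times\det V$ and $\det Y\in K^\times\det U$.
\end{lem}

\begin{proof}
Choose $X_1$ and $Y_1$ with $UX_1-VY_1=1$. The columns of $T=\left(\begin{smallmatrix}X&X_1\\Y&Y_1\end{smallmatrix}\right)$ form a basis of $(S\otimes W)^2$. Hence $\det T$ is a non-zero constant. It remains to take determinants in:
\[\mat10U{-V}T=\mat X{X_1}01,\qquad\mat01U{-V}T=\mat Y{Y_1}01.\qedhere\]
\end{proof}

\subsection{Invariance of the commutator}

\begin{theo}\label{commutator}
Let $(U,V)$ and $(U',V')$ be admissible pairs. If $P(U,V)\cong P(U',V')$, then there is an automorphism $\varepsilon$ of the representation $W$ such that:
\[U'^{-1}V'^{-1}U'V'=\varepsilon\,\big(U^{-1}V^{-1}UV\big)\,\varepsilon^{-1}.\]
In particular, if $P(U,V)$ is constant, then $UV=VU$.
\end{theo}

\begin{proof}
Let $h$ be an isomorphism, let $\binom XY$ be a basis of $P(U,V)$, and let $\binom{X'}{Y'}$ be its image under $h$. By Lemma \ref{det}, these four square matrices are invertible over the local ring $S_\m$. So are $U$, $V$, $U'$ and $V'$. Put:
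\[M=X'X^{-1},\qquad N=Y'Y^{-1},\]
so that $h(p,q)=(Mp,Nq)$. Each of the two projections of $P(U,V)$ spans $K(a,b)\otimes W$ over $K(a,b)$. Since $h$ is equivariant, $M$ and $N$ are invariant.

By Lemma \ref{det}, $\det X$ and $\det X'$ belong to $K[b]$. Thus $M$ has entries in $K(b)[a]$ and determinant in $K(b)^\times$. By Lemma \ref{leading}, $M$ does not depend on $a$. In the same way, $N$ does not depend on $b$.

From $UX=VY$ and $U'X'=V'Y'$, we get two expressions for $Y'X^{-1}$:
\begin{equation}\label{MN}
V'^{-1}U'M=NV^{-1}U.
\end{equation}
Setting $a=b=0$ gives $M(0)=N(0)$. This common value $\varepsilon$ is invertible and commutes with $G$. Setting only $a=0$, and then only $b=0$, gives:
\[M=V'\varepsilon V^{-1},\qquad N=U'\varepsilon U^{-1}.\]
Substituting into \eqref{MN}, we obtain $V'^{-1}U'V'\varepsilon V^{-1}=U'\varepsilon U^{-1}V^{-1}U$, which is the announced formula. The last assertion is the case $U'=V'=1$.
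\end{proof}

\section{Non-linearizable actions}\label{S3}

\subsection{A general criterion}

\begin{theo}\label{criterion}
Let $W$ be an irreducible representation of $G$. Suppose that $\alpha,\beta\in\End(W)$ do not commute, and that:
\[\forall g\in G,\quad g\alpha g^{-1}=\chi(g)^{-1}\alpha,\qquad g\beta g^{-1}=\psi(g)^{-1}\beta.\]
Then $(1+a\alpha,1+b\beta)$ is admissible. Let $P$ be the associated module, and let $C$ be a free algebra with an augmented action whose linear part does not contain $W$. Then the action of $G$ on $A_P*C$ is not linearizable.
\end{theo}

Here $A_P$ has rank $\dim W+2$. If $\chi=\psi$, the variant of rank $\dim W+1$ may be used instead.

\begin{proof}
The matrices $U=1+a\alpha$ and $V=1+b\beta$ are invariant, and:
\[UV-VU=ab\,(\alpha\beta-\beta\alpha).\]
The semi-invariants $\alpha$, $\beta$ and $\alpha\beta-\beta\alpha$ are non-zero, hence invertible. Suppose that $\xi U(a_0)=\xi V(b_0)=0$ with $\xi\neq0$. Then $a_0b_0\neq0$, so the displayed formula gives $\xi(\alpha\beta-\beta\alpha)=0$, which is impossible. Thus the pair is admissible.

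By Theorem \ref{commutator}, $P$ is not constant. Moreover, $\alpha$ and $\beta$ provide isomorphisms $W\cong W\otimes\chi$ and $W\cong W\otimes\psi$, and $\dim W\geq2$ since they do not commute. We conclude by Proposition \ref{converse}.
\end{proof}

\subsection{The dihedral group of order eight}\label{par-dihedral}

\begin{theo}\label{dihedral}
If the characteristic of $K$ is not $2$, then for every $n\geq4$, the group $\Aut(A_n)$ contains a non-linearizable dihedral subgroup of order $8$.
\end{theo}

\begin{proof}
Let $G$ be the dihedral group generated by the anticommuting involutions:
\[\sigma=\mat100{-1},\qquad\tau=\mat0110.\]
It spans $M_2(K)$, so $W=K^2$ is absolutely irreducible. Take $\alpha=\tau$ and $\beta=\sigma$. The corresponding characters are given by:
\[\chi(\sigma)=\psi(\tau)=-1,\qquad\chi(\tau)=\psi(\sigma)=1.\]
Apply Theorem \ref{criterion}, with the trivial action on $C=A_{n-4}$. The resulting action is faithful, because its linear part contains $W$.
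\end{proof}

\begin{ex}\label{formulas}
Let us compute this action. Put $c=(1-b)/2$ and $\delta=1-a^2$. Then $U=1+a\tau$, the matrix $V$ is diagonal with entries $2(1-c)$ and $2c$, and $\tau$ exchanges $c$ and $1-c$. The matrices
\[X=\mat{1-\delta c}{-ac^2}{-a}{c},\qquad Y=\frac12\mat{\delta}{ac}{-a\delta}{1-a^2c}\]
satisfy $UX=VY$, and $\det X=c(1-c)=\frac14\det V$. By Lemma \ref{det}, the matrix expressing the columns of $\binom XY$ in a basis of $P$ has its determinant in $K^\times$. So these columns form a basis. The action of $G$ can be read on the first projection, which is injective. We find $\sigma X(-a,c)=X(a,c)\,\sigma$, and:
\[\tau X(a,1-c)=X(a,c)\mat{-a(1+\delta c)}{1-a^2c(1-c)}{\delta^2}{a(1+\delta(1-c))}.\]
In the basis $s=z_1$, $t=(1-z_2)/2$, $x=x_1$, $y=x_2$ of $A_P$, these are the two involutions of the introduction.
\end{ex}

\subsection{Automorphisms of order four}

\begin{theo}\label{cyclic}
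If $-1$ is not a square in $K$, then for every $n\geq3$, the algebra $A_n$ has a non-linearizable automorphism of order $4$.
\end{theo}

\begin{proof}
The hypothesis excludes characteristic $2$. Let $G$ be generated by $g=\tau\sigma$. Since $g^2=-1$, the matrix $g$ has no eigenvalue in $K$, so $W=K^2$ is irreducible. Both $\alpha=\tau$ and $\beta=\sigma$ anticommute with $g$, whence $\chi=\psi$. Apply Theorem \ref{criterion} with $z_1=z_2$, and with the trivial action on $C=A_{n-3}$.
\end{proof}

On $K\langle z,x,y\rangle$, this automorphism is $(z,x,y)\mapsto(-z,x',-y')$, where $x'$ and $y'$ are given by \eqref{explicit} with $s=z$ and $t=(1-z)/2$.

\begin{rmq}
The induced automorphism of the commutative algebra $K[z,x,y]$ \emph{is} linearizable. Indeed, $K[z]x\oplus K[z]y$ is a finitely generated torsion-free module of rank one over the ring generated by $K$, $z$ and $g$, with $g^2=-1$ and $gz=-zg$. This is a skew polynomial ring over the field $K(\sqrt{-1})$, hence a principal ideal domain. If $e$ generates the module, then $(z,e,ge)$ is a system of coordinates in which $g$ is linear. So it is essential here to evaluate the Jacobian matrix differently on the two sides.
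\end{rmq}

\subsection{Other groups and other fields}

\begin{cor}\label{nilpotent}
Let $K$ be algebraically closed, and suppose that $G$ has a non-abelian nilpotent quotient. Then $G$ has a faithful non-linearizable action on $A_n$ for all large $n$.
\end{cor}

\begin{proof}
The quotient $G/[G,[G,G]]$ is not abelian. By Maschke's theorem, it has an irreducible representation $W$ with non-abelian image. Commutators are central in this quotient, so they act on $W$ by scalars. Consequently, every element of $G$ acts by a semi-invariant. Take for $\alpha$ and $\beta$ two of these that do not commute.

Let $E$ be the sum of the irreducible representations other than $W$ and of any number of trivial ones. Apply Theorem \ref{criterion}, taking for $C$ the tensor algebra on $E$. The action is faithful, since its linear part contains every irreducible representation.
\end{proof}

\begin{cor}\label{char2}
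The answer to Problem \ref{pb} is negative over every field.
\end{cor}

\begin{proof}
By Theorem \ref{dihedral}, we may assume that $K$ has characteristic $2$. Let $L=K(\omega)$, where $\omega$ is a primitive cube root of unity. Let $G\subset\GL_3(L)$ be the group of order $27$ generated by $\alpha=\operatorname{diag}(1,\omega,\omega^2)$ and by a cyclic permutation matrix $\beta$. It acts irreducibly on $W=L^3$, and its commutators are scalar. Theorem \ref{criterion} gives a non-linearizable action on a free $L$-algebra $A_P$ of rank $5$. If $L=K$, we are done.

Otherwise, let $C$ be a copy of $A_P$, with the action obtained by applying the non-trivial element of the Galois group to all coefficients. Its linear part is the sum of two characters and of a three-dimensional representation on which $\omega\in G$ acts by $\omega^2$. It does not contain $W$, so the action on $A_P*C$ is not linearizable.

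The Galois-semilinear involution exchanging the generators of $A_P$ with those of $C$ commutes with $G$. By Galois descent for the vector space spanned by the generators, its fixed ring $A$ is a free $K$-algebra of rank $10$, and $A\otimes_KL=A_P*C$. The action of $G$ on $A$ cannot be linearizable, since it is not so over $L$.
\end{proof}

\begin{rmq}
Over $\mathbb C$, equivariant vector bundles on a representation of a finite abelian group are trivial \cite{MMP2}. By Lemma \ref{action}, our construction gives no counterexample for these groups.
\end{rmq}

\section{Comparing the dihedral actions}\label{S4}

From now on, the characteristic is not $2$, and we use the notations of paragraph \ref{par-dihedral}.

\subsection{Conjugacy classes}

Let $\mathcal F$ be the set of non-constant polynomials $f\in K[t]$ such that $f(0)=1$ and $f(t)$ is coprime to $f(-t)$. It contains all the $(1+t)^m$ with $m\geq1$.

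For $f\in\mathcal F$, the pair $(f(a\tau),1+b\sigma)$ is admissible. Indeed, let $\xi$ be killed by both matrices at $(a_0,b_0)$. Then $\xi\sigma$ is proportional to $\xi$, so $\xi$ is also killed by $\sigma f(a_0\tau)\sigma=f(-a_0\tau)$. B\'ezout's identity then gives $\xi=0$.

Let $P_f$ be the associated module, and let $\rho_f$ be the associated action on $A_4$. Since $f(t)\neq f(-t)$, the two matrices do not commute. Hence $\rho_f$ is not linearizable, by Theorem \ref{commutator} and Proposition \ref{converse}. All the $\rho_f$ have the same linear part.

\begin{theo}\label{moduli}
Let $f,h\in\mathcal F$. The actions $\rho_f$ and $\rho_h$ are conjugate if and only if $h(t)=f(\kappa t)$ for some $\kappa\in K^\times$. In particular, $\Aut(A_4)$ has infinitely many conjugacy classes of dihedral subgroups of order $8$, and uncountably many if $K$ is uncountable.
\end{theo}

\begin{proof}
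Suppose that $h(t)=f(\kappa t)$. The substitution $a\mapsto\kappa a$ commutes with $G$ and carries a basis of $P_f$ to a basis of $P_h$. For these bases, the automorphism $z_1\mapsto\kappa z_1$ conjugates $\rho_f$ to $\rho_h$.

Conversely, let $\varphi\in\Aut(A_4)$ satisfy $\varphi\rho_f(g)=\rho_h(g)\varphi$ for all $g$. Let $\lambda$ and $\mu$ be as in the proof of Proposition \ref{converse}. The morphism $\lambda\varphi:A_4\to K[a]$ is surjective, and equivariant for $\rho_f$. The elements $-1$ and $\tau$ of $G$ act trivially on $K[a]$. The first one changes the signs of $x_1$ and $x_2$, and the second one changes the sign of $z_2$. So $\lambda\varphi$ kills these three generators. It must then send $z_1$ to an odd polynomial generating $K[a]$, that is, to $\kappa a$ with $\kappa\in K^\times$. Likewise, $\mu\varphi$ kills $x_1$, $x_2$ and $z_1$, and sends $z_2$ to $\nu b$ with $\nu\in K^\times$.

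Thus $\lambda\varphi=\theta\lambda$ and $\mu\varphi=\theta\mu$, where $\theta$ is the automorphism $(a,b)\mapsto(\kappa a,\nu b)$ of $S$. As in paragraph \ref{calculus}, the rule $du\mapsto d(\varphi u)$ defines an equivariant $\theta$-semilinear bijection between the modules $\Omega$ attached to $\rho_f$ and to $\rho_h$. By \eqref{Omega}, the submodules on which $-1\in G$ acts by $-1$ are $P_f$ and $P_h$. On the other hand, applying $\theta$ to the coordinates gives an equivariant $\theta$-semilinear bijection from $P_f$ to $P(f(\kappa a\tau),1+\nu b\sigma)$. We obtain an isomorphism:
\[P(f(\kappa a\tau),\,1+\nu b\sigma)\cong P(h(a\tau),\,1+b\sigma).\]
The automorphisms of $W$ are scalars, so the two pairs have the same commutator, by Theorem \ref{commutator}.

Put $R(t)=f(-\kappa t)/f(\kappa t)$ and $R'(t)=h(-t)/h(t)$. Modulo $b^2$, the two commutators are:
\[1+\nu b\,(1-R(a\tau))\,\sigma\qquad\text{and}\qquad1+b\,(1-R'(a\tau))\,\sigma.\]
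Since $1$ is an eigenvalue of $\tau$, we get $\nu(1-R)=1-R'$. Replacing $t$ by $-t$ inverts $R$ and $R'$, so we also have $\nu(1-R)/R=(1-R')/R'$. As $R\neq1$, it follows that $R=R'$. Both fractions are reduced, and their denominators have constant term $1$. Hence $h(t)=f(\kappa t)$.

For the last assertion, note that a conjugacy class of subgroups accounts for at most $|\Aut(G)|$ conjugacy classes of faithful actions.
\end{proof}

\subsection{Stable and approximate linearization}

The analogue for $A_n$ of the Andreadakis filtration consists of the groups $\mathcal A_k$ of automorphisms preserving $I$ and acting trivially on $A_n/I^{k+1}$. Our last result shows that the obstruction found above is unstable, and that no term of this filtration detects it.

\begin{prop}\label{approx}
Let $f\in\mathcal F$.
\begin{enumerate}
\item The free product of $\rho_f$ with the linear action on the tensor algebra of $W$ is linearizable.
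\item For every $k\geq1$, some conjugate of $\rho_f$ agrees with a linear action modulo $\mathcal A_k$.
\end{enumerate}
\end{prop}

\begin{proof}
By averaging, the surjection \eqref{row} has an equivariant section. Thus $P_f\oplus(S\otimes W)$ is constant, and Lemma \ref{action} gives the first assertion.

Averaging also gives an equivariant $S$-linear map $h:S\otimes W\to P_f$ inducing the identity on fibres. Let $H$ be its matrix in a basis of $P_f$ lifting that of $W$, so that $H\equiv1\pmod\m$. The group $G$ acts on a generator of $\Lambda^2P_f$ by units of $S$. These are constants, so it acts by the character $\det W$. Hence $\det H$ is $G$-invariant. Multiplying $h$ by a truncation of the invariant series $(\det H)^{-1/2}$, we may assume that $\det H\equiv1\pmod{\m^k}$.

The ring $S/\m^k$ is local, so $\SL_2(S/\m^k)$ is generated by elementary matrices. Therefore $H$ is congruent modulo $\m^k$ to an element of $\SL_2(S)$. The columns of the latter form a basis of $P_f$ in which $G$ acts by matrices that are constant modulo $\m^k$. The action defined by this basis is conjugate to $\rho_f$ by Lemma \ref{action}, and it is linear modulo $I^{k+1}$.
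\end{proof}

\end{document}
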